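\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\def\CM{{\mathbb{C}}}\def\PM{{\mathbb{P}}}\def\QM{{\mathbb{Q}}}\def\ZM{{\mathbb{Z}}}
\def\BC{{\mathcal{B}}}\def\CC{{\mathcal{C}}}\def\OC{{\mathcal{O}}}\def\SC{{\mathcal{S}}}
\def\VC{{\mathcal{V}}}\def\XC{{\mathcal{X}}}\def\YC{{\mathcal{Y}}}\def\ZC{{\mathcal{Z}}}
\def\XCt{{\tilde{\mathcal{X}}}}\def\SCt{{\tilde{\mathcal{S}}}}
\def\Pic{{\mathrm{Pic}}}\def\Jac{{\mathrm{Jac}}}
\def\itemth#1{\item[${\mathrm{(#1)}}$]}

\begin{document}

\title{Weyl group of type $\mathrm{E}_6$, K3 surfaces and a rational quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

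\begin{abstract}
We give a short proof, free of computer calculations, of Bonnaf\'e's two theorems on the K3 surfaces attached to the Weyl group of type $\mathrm{E}_6$. His surface of Picard number $20$ is identified with a double plane branched along two lines and a rational quartic. Its elliptic fibration, its Picard lattice and its transcendental lattice are read off from this model.
\end{abstract}

\maketitle

Following his work with Sarti on reflection groups of rank $4$~\cite{BS1,BS2}, Bonnaf\'e~\cite{Bon} obtained K3 surfaces from the Weyl group $W$ of type $\mathrm{E}_6$. Write $V$ for the complex reflection representation of $W$, and $W'$ for its derived subgroup, which is the kernel of the determinant. Choose fundamental invariants $f_2$, $f_5$, $f_6$, $f_8$, $f_9$, $f_{12}$, indexed by their degrees. For $\lambda,\mu\in\CM$, consider the subschemes
$$\XC=\{f_2=f_6=f_8=0\},\qquad \YC_{\lambda,\mu}=\{f_5=f_6+\lambda f_2^3=f_8+\mu f_2^4=0\}$$
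of $\PM(V)$. The main results of~\cite{Bon} are the next two theorems.

\begin{theoA}\leavevmode
\begin{itemize}
\itemth{a} The minimal resolution $\XCt$ of $\XC/W'$ is a K3 surface.
\itemth{b} So is the minimal resolution of $\YC_{\lambda,\mu}/W'$, whenever $\YC_{\lambda,\mu}$ has at worst ADE singularities.
\end{itemize}
\end{theoA}

\begin{theoB}\leavevmode
\begin{itemize}
\itemth{a} There is an elliptic fibration on $\XCt$ with singular fibers of type $E_7+E_6+A_2+2\,A_1$.
\itemth{b} The lattice $\Pic(\XCt)$ is of rank $20$ and of discriminant $-228$.
\itemth{c} The transcendental lattice of $\XCt$ has Gram matrix $\begin{pmatrix}2&0\\0&114\end{pmatrix}$.
\end{itemize}
\end{theoB}

The proof in~\cite{Bon}, which is the only one we know of, depends on {\sc Magma}. The software is used to check that $\XC$ is smooth, to find the fixed points of each conjugacy class of $W'$, to interpolate an equation of $\XC/W'$, to carry out blow-ups in a chart of embedding dimension $6$, and to compare lattices.

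We avoid all these steps by parametrizing the branch curve of $\XC/W'\to\XC/W$. This curve comes from a single reflecting hyperplane, on which the invariants of $W$ are symmetric functions of six variables. Newton's identities then show that $\XC/W'$ is birational to the double cover of $\PM^2$ branched along the lines $u=0$, $v=0$ and the quartic
$$[u:v:w]=[(3s-2)^4:(2s-3)^3:s^2(3s-2)(2s-3)].$$
The quartic has one cusp and two nodes, and the elliptic fibration is the pencil spanned by the two lines. We need neither the full equation of $\XC/W'$, nor Springer theory, nor the smoothness of $\XC$. We also recover the $22$ smooth rational curves which were shown in~\cite{Bon} to generate $\Pic(\XCt)$.

Several ingredients are borrowed. The weighted models of the quotients, the choice of the fibration and of its two sections, and the idea of selecting the transcendental lattice among four binary forms by its discriminant form come from~\cite{Bon}. Adjunction on such weighted models is already used in~\cite{BS1}. The invariants we compute with are Coxeter's~\cite{Cox}. Studying a double plane through the lines containing a singular point of its branch sextic is classical (see for instance~\cite{Per}), and our computation of the discriminant is an instance of Shioda's height formula~\cite{Shi}.

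Section~\ref{sec:prelim} contains two standard lemmas on double covers. The quotients and the branch curve are described in Section~\ref{sec:setup}. Sections~\ref{sec:k3} and~\ref{sec:xtilde} prove Theorems~A and~B respectively. The short Section~\ref{sec:complement} answers a question on $\YC_{\lambda,\mu}$ raised in a footnote of~\cite{Bon}.

\section{Notation, preliminaries}\label{sec:prelim}

We work over $\CM$. If $L$ is a non-degenerate even lattice, $L^*$ is its dual and $q_L:L^*/L\to\QM/2\ZM$, $x\mapsto x\cdot x$, is its discriminant form. Root lattices are negative definite. For Kodaira's classification of singular fibers, see~\cite[Chap.~11]{Huy}.

We use two general facts on a normal surface $\SC$ with minimal resolution $\rho:\SCt\to\SC$.
\begin{itemize}
\itemth{S1} If $K_\SC$ is Cartier, then $K_{\SCt}=\rho^*K_\SC-E$, with $E$ effective and exceptional. Moreover, $E=0$ if and only if the singularities of $\SC$ are rational, if and only if they are of type ADE~\cite[\S4.1, \S4.2 and Cor.~5.24]{KM}.
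\itemth{S2} If $\SC$ has rational singularities, its quotient by a finite group is normal and has rational singularities~\cite[Prop.~5.13]{KM}.
\end{itemize}

\begin{lem}\label{lem:k3}
Let $n_1$, $n_2$, $n_3$ be pairwise coprime positive integers with sum $n$. Let $\SC\subset\PM(n_1,n_2,n_3,n)$ be defined by $j^2=Q$, where $j$ is the last coordinate and $Q$ is a form of degree $2n$ in the first three. Assume that $\SC$ is normal, and that it has rational singularities or is birational to a K3 surface. Then $\SC$ has only ADE singularities and its minimal resolution is a K3 surface.
\end{lem}

\begin{proof}
Let $\pi:\SC\to\PM=\PM(n_1,n_2,n_3)$ be the double cover. We have $\pi_*\OC_\SC=\OC_\PM\oplus\OC_\PM(-n)$, and $H^1(\PM,\OC_\PM(k))=0$ for all $k$~\cite[\S1.4]{Dol}. So $\SC$ is connected and $H^1(\SC,\OC_\SC)=0$.

Let $\Omega$ be the contraction of the volume form of $\CM^3$ with the weighted Euler vector field. It has degree $n$, so $\Omega/j$ is a rational $2$-form on $\SC$. Since the weights are pairwise coprime, $\CM^\times$ acts freely outside the coordinate axes. Hence slices to this action give charts on $\PM$ away from its three vertices. Above such a chart, $\SC$ has an equation $j^2=q(x,y)$ and $\Omega/j$ is a unit times $dx\wedge dy/j$, which has no zero and no pole on the smooth locus. As $\SC$ is normal, we get $K_\SC=0$.

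Thus $K_\SCt=-E$, with $E$ as in~(S1). If $\SC$ is birational to a K3 surface, then $K_\SCt$ has a non-zero section, which forces $E=0$. So, under either hypothesis, $K_\SCt=0$ and the singularities are of type ADE. Since they are rational, $H^1(\SCt,\OC_\SCt)=H^1(\SC,\OC_\SC)=0$.
\end{proof}

Recall that the normality hypothesis holds as soon as $Q$ is square-free.

\begin{lem}\label{lem:local}
Consider the double cover of a smooth surface germ branched along two smooth curves with intersection number $k\geq1$. It has an $A_{2k-1}$ singularity, resolved by a chain $E_1,\dots,E_{2k-1}$. If $L$ is a smooth curve germ transverse to both branches, then its preimage has two components. The strict transforms of these two components and of the two ramification curves are pairwise disjoint. Each meets the chain once and transversely: the former on $E_1$ and $E_{2k-1}$ respectively, the latter both on $E_k$.
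\end{lem}

\begin{proof}
Write $L=\{x=0\}$. Both branches are graphs over the $x$-axis. After subtracting their mean from $y$ and multiplying $x$ by a unit, they become $y=\pm x^k$. The cover is then $\xi^2=y^2-x^{2k}$, that is, $\alpha\beta=x^{2k}$ with $\alpha=y+\xi$ and $\beta=y-\xi$. Its minimal resolution has charts $(\alpha/x^i,x^{i+1}/\alpha)$ for $0\leq i<2k$, and $\alpha/x^i$ is a coordinate on $E_i$. The claims follow, because the preimage of $L$ consists of the $\alpha$-axis and the $\beta$-axis, and the ramification curves are $\alpha=\beta=\pm x^k$.
\end{proof}

\section{Set-up}\label{sec:setup}

\subsection{The quotients}
Let $\Jac$ be the product of equations of the $36$ reflecting hyperplanes of $W$. By~\cite[Chap.~V, \S5]{Bou},
$$\CM[V]^{W'}=\CM[V]^W\oplus\Jac\cdot\CM[V]^W,$$
and $\Jac^2$ is a polynomial of weighted degree $72$ in the $f_d$. Taking invariants is exact, so $\XC/W'$ is the hypersurface of $\PM(5,9,12,36)$ obtained by putting $f_2=f_6=f_8=0$ in this relation. In the same way, $\YC_{\lambda,\mu}/W'$ is a hypersurface of $\PM(2,9,12,36)$.

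For $\XC$, we pass to the subring of degrees divisible by $3$. It is generated by $y_5=f_5^3$, $y_3=f_9$, $y_4=f_{12}$ and $j=\Jac$. For $\YC_{\lambda,\mu}$, we pass to degrees divisible by $6$, and the generators are $f_2^3$, $f_9^2$, $f_{12}$ and $j$. This gives
\begin{align}
\XC/W'&\simeq\{j^2=Q\}\subset\PM(5,3,4,12), & \deg Q&=24,\label{eq:X}\\
\YC_{\lambda,\mu}/W'&\simeq\{j^2=Q_{\lambda,\mu}\}\subset\PM(1,3,2,6), & \deg Q_{\lambda,\mu}&=12,\label{eq:Y}
\end{align}
where $Q$ and $Q_{\lambda,\mu}$ do not involve $j$. Both have the shape required in Lemma~\ref{lem:k3}.

\subsection{The branch curve}
Let $\BC$ be the zero set of $Q$ in $\XC/W=\PM(5,3,4)$. We use the classical coordinates of~\cite{Cox}:
$$V=\{(x_0,x_1,\dots,x_6)\in\CM^7\mid x_1+\cdots+x_6=0\},$$
and $W$ permutes the $27$ linear forms
$$x_i\pm x_0\quad(1\leq i\leq6),\qquad -x_i-x_{i'}\quad(1\leq i<i'\leq6).$$
It contains the permutations of $x_1,\dots,x_6$ and the reflection $x_0\mapsto-x_0$. All the reflecting hyperplanes are conjugate to $H=\{x_0=0\}$, so $\BC$ is the image of $\XC\cap\PM(H)$.

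\begin{prop}\label{prop:branch}
After multiplying $f_5$, $f_9$, $f_{12}$ by suitable non-zero scalars,
$$\BC=\{[s^2:3s-2:2s-3]\mid s\in\CM\}\cup\{[1:0:0]\}\subset\PM(5,3,4).$$
In particular, $\BC$ is an irreducible curve.
\end{prop}

\begin{proof}
Let $g_k\in\CM[V]^W$ be the sum of the $k$-th powers of the $27$ forms. Put $p_k=x_1^k+\cdots+x_6^k$, so that $p_0=6$ and $p_1=0$. On $H$, the binomial formula gives
$$g_k=2p_k+\frac{(-1)^k}{2}\Bigl(\sum_{l=0}^k\binom{k}{l}p_lp_{k-l}-2^kp_k\Bigr).$$
Hence $g_2=6p_2$ on $H$ and, on $H\cap\{p_2=0\}$,
\begin{gather*}
g_5=12p_5,\qquad g_6=-24p_6+10p_3^2,\qquad g_8=-120p_8+56p_3p_5+35p_4^2,\\
g_9=252p_9-84p_3p_6-126p_4p_5,\\
g_{12}=-2040p_{12}+220p_3p_9+495p_4p_8+792p_5p_7+462p_6^2.
\end{gather*}
On this locus, write $\prod_{i=1}^6(T-x_i)=T^6-aT^3-bT^2-cT-d$. Every $(a,b,c,d)\in\CM^4$ occurs. Newton's identities read $p_3=3a$, $p_4=4b$, $p_5=5c$ and
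$$p_k=ap_{k-3}+bp_{k-4}+cp_{k-5}+dp_{k-6}\qquad(k\geq6).$$
So $p_6=3a^2+6d$ and $p_8=8ac+4b^2$, whence
$$g_6=18(a^2-8d),\qquad g_8=40(2b^2-3ac).$$
These are not identically zero. For degree reasons, it follows that $g_2$, $g_6$, $g_8$ generate the same ideal as $f_2$, $f_6$, $f_8$. Thus $\XC\cap\PM(H)$ is given by $p_2=0$, $a^2=8d$ and $2b^2=3ac$.

At a point where $a\neq0$, we rescale the $x_i$ so that $a=4$. Then $(a,b,c,d)=(4,6r,6r^2,2)$, where $r\in\CM$ is arbitrary. With $s=r^3$, the recursion yields
$$\begin{array}{c|cccccccc}
k&3&4&5&6&7&8&9&12\\\hline
p_k&12&24r&30r^2&60&168r&336r^2&264+324s&1176+4320s
\end{array}$$
and therefore
\begin{align*}
g_5^3&=360^3s^2,\\
g_9&=252\bigl((264-240)+(324-360)s\bigr)=-3024\,(3s-2),\\
g_{12}&=1440\bigl((-1666+484+1155)+(-6120+594+2772+2772)s\bigr)\\
&=12960\,(2s-3).
\end{align*}
Again for degree reasons, $g_5$, $g_9$, $g_{12}$ are scalar multiples of $f_5$, $f_9$, $f_{12}$ modulo $(f_2,f_6,f_8)$. The formulas show that the scalars are non-zero, and they give the stated parametrization.

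At a point where $a=0$, we have $b=d=0$. Then $g_9=g_{12}=0$, because $c$ has degree $5$, and we obtain $[1:0:0]$. Finally, $\BC$ is irreducible since the zero set of $Q$ has no isolated point.
\end{proof}

\begin{rema}
Here is an independent check, which is not needed below. By a theorem of Brieskorn~\cite{Bri,Slo}, $\Jac^2$ is the discriminant of the semi-universal deformation of the singularity $E_6$. So $\BC$ should parametrize the singular curves among the $x^3+t^4+\alpha xt+\beta t+\gamma=0$, where $\alpha$, $\beta$, $\gamma$ have degrees $5$, $9$, $12$. Such a curve is singular at $(x,1)$ exactly when $(\alpha,\beta,\gamma)=(-3x^2,3x^3-4,3-x^3)$. For $x^3=2s$, this gives $(\alpha^3,\beta,\gamma)=(-108s^2,2(3s-2),-(2s-3))$, in agreement with Proposition~\ref{prop:branch}.
\end{rema}

\section{K3 surfaces}\label{sec:k3}

Theorem~A is contained in the following statement.

\begin{theo}\label{theo:k3}
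Let $\VC$ be either $\XC$, or a surface $\YC_{\lambda,\mu}$ with at worst ADE singularities. Then $\VC/W'$ has only ADE singularities, and its minimal resolution is a K3 surface.
\end{theo}

\begin{proof}
We apply Lemma~\ref{lem:k3} to the models~\eqref{eq:X} and~\eqref{eq:Y}. The surface $\YC_{\lambda,\mu}/W'$ is normal with rational singularities by~(S2). The surface $\XC/W'$ is normal and birational to a K3 surface by Proposition~\ref{prop:plane} below.
\end{proof}

The rest of this section leads to Proposition~\ref{prop:plane}.

\subsection{A rational quartic}
On $\PM(5,3,4)$, consider the three monomials of degree $12$:
$$u=y_3^4,\qquad v=y_4^3,\qquad w=y_5y_3y_4.$$
The exponent vectors $(-1,3,-1)$ of $u/w$ and $(-1,-1,2)$ of $v/w$ have cross product $(5,3,4)$. So they form a basis of the lattice of Laurent monomials of degree $0$, and $[u:v:w]$ identifies the torus $y_5y_3y_4\neq0$ with the torus $uvw\neq0$ of $\PM^2$. Under this birational map, $\BC$ corresponds to the image $\CC$ of
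$$\nu:\PM^1\longrightarrow\PM^2,\qquad s\longmapsto[(3s-2)^4:(2s-3)^3:s^2(3s-2)(2s-3)].$$
Let $L_u$, $L_v$, $L_w$ be the coordinate lines, and let $o=[0:0:1]$ be the common point of $L_u$ and $L_v$. As divisors on $\PM^1$,
\begin{equation}\label{eq:div}
\nu^*L_u=4[\tfrac23],\qquad\nu^*L_v=3[\tfrac32]+[\infty],\qquad\nu^*L_w=2[0]+[\tfrac23]+[\tfrac32].
\end{equation}
In particular, $o\notin\CC$. The projection of $\CC$ from $o$ is given by
\begin{equation}\label{eq:psi}
\psi(s)=\frac{(3s-2)^4}{(2s-3)^3},\qquad\text{with}\qquad\frac{\psi'(s)}{\psi(s)}=\frac{6(s-4)}{(3s-2)(2s-3)}.
\end{equation}

\begin{lem}\label{lem:quartic}
The curve $\CC$ is a quartic with normalization $\nu$. Its singularities are an ordinary cusp $\nu(4)$ and two nodes, and none of them lies on a coordinate line.
\end{lem}

\begin{proof}
By~\eqref{eq:div}, the points of $\CC$ on the coordinate lines are
$$\nu(\tfrac23)=[0:1:0],\quad\nu(\tfrac32)=[1:0:0],\quad\nu(\infty)=[27:0:2],\quad\nu(0)=[16:-27:0].$$
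Each has a single preimage, at which $\nu$ is an immersion: use~\eqref{eq:div} for the first three and~\eqref{eq:psi} for the last. So $\nu$ is birational onto $\CC$, which is a quartic, smooth at these four points.

At $s=4$, the three coordinates of $\nu$ have the same logarithmic derivative $6/5$. Hence the corresponding branch of $\CC$ is singular.

Next, we exhibit two pairs $\{s,s'\}$ with $s\neq s'$ and $\nu(s)=\nu(s')$. For the latter equality it suffices that, for some $m\neq0$,
$$s'=m^5s,\qquad 3s'-2=m^6(3s-2),\qquad 2s'-3=m^8(2s-3),$$
since the three coordinates are then multiplied by $m^{24}$. Eliminating $s'$ leaves
\begin{equation}\label{eq:pair}
3m^5(1-m)s=2(1-m^6),\qquad 2m^5(1-m^3)s=3(1-m^8).
\end{equation}
For $m\neq0,1$, these equations have a common solution $s$ provided that
\begin{multline*}
9(1-m)(1-m^8)-4(1-m^3)(1-m^6)\\
=(1-m)^4(1+m)(5m^4+6m^3+8m^2+6m+5)
\end{multline*}
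vanishes. The last factor has four distinct roots, given by $m+m^{-1}=(-3\pm\sqrt{19})/5$. These two numbers are not algebraic integers, so $m$ is not a root of unity. Hence the solution of~\eqref{eq:pair} satisfies $s\neq0$ and $s'\neq s$, and so $s\neq\frac23$. The ordered pair $(s,s')$ thus determines $m^5$ and $m^6$, and therefore $m$. We get four ordered pairs, hence at least two unordered ones.

By B\'ezout's theorem, a point of multiplicity $\geq3$ would be the only singular point of $\CC$. It would then carry at least three branches, one of them singular. Its multiplicity would be at least $4$, which is impossible on an irreducible quartic. So all singular points are double points, and the singular branch and the two pairs give three distinct ones. As $\CC$ has arithmetic genus $3$, there is no other, and each has $\delta$-invariant $1$. They are therefore an ordinary cusp and two nodes.
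\end{proof}

\subsection{The double plane}
Let $G(u,v,w)$ be an equation of $\CC$, and let $\ZC\subset\PM(1,1,1,3)$ be the double plane
$$\xi^2=uv\,G(u,v,w).$$
By~\eqref{eq:div} and Lemmas~\ref{lem:local} and~\ref{lem:quartic}, its singularities are given by the following table. The last row names the exceptional curves of the minimal resolution, each chain being numbered consecutively.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
\nu(\frac23)&\nu(\frac32)&\nu(\infty)&o&\text{cusp}&\text{nodes}\\\hline
A_7&A_5&A_1&A_1&A_2&2\,A_1\\\hline
\Gamma_1,\dots,\Gamma_7&\Theta_1,\dots,\Theta_5&N&D&\Delta_2,\Delta_2'&\Delta_1,\Delta_1'
\end{array}$$
By Lemma~\ref{lem:k3}, this minimal resolution is a K3 surface.

\begin{prop}\label{prop:plane}
The surface $\XC/W'$ is normal and birational to $\ZC$.
\end{prop}

\begin{proof}
By~\eqref{eq:div}, the restrictions of $G$ to $L_u$ and $L_v$ are proportional to $w^4$ and $w^3(27w-2u)$. After scaling, $G=w^3(27w-2u)+uv\,q(u,v,w)$ for some quadratic form $q$. Hence
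$$Q_0:=\frac{G}{uv}=27y_5^4y_4-2y_5^3y_3^3+q(y_3^4,y_4^3,y_5y_3y_4)$$
is a polynomial of degree $24$ in $y_5$, $y_3$, $y_4$. Its first two terms show that it is divisible neither by $y_3$ nor by $y_4$. It is not divisible by $y_5$ either, as $w$ does not divide $G$. On the torus, it is a reduced equation of the irreducible curve $\BC$. So $Q_0$ is irreducible, with zero set $\BC$.

Now $Q$ has the same zero set and the same degree, so we may rescale $\Jac$ to get $Q=Q_0$. In particular, $Q$ is square-free and $\XC/W'$ is normal. Finally, $\xi=uvj$ turns $j^2=Q_0$ into $\xi^2=uvG$.
\end{proof}

This completes the proof of Theorem~\ref{theo:k3}.

\section{The K3 surface $\XCt$}\label{sec:xtilde}

Birational K3 surfaces are isomorphic, so we view $\XCt$ as the minimal resolution of $\ZC$. Besides the $18$ exceptional curves, it contains the smooth rational curves $R_u$ and $R_v$ which map onto $L_u$ and $L_v$. Moreover, by~\eqref{eq:div}, the branch sextic cuts out on $L_w$ the divisor $2\nu(\frac23)+2\nu(\frac32)+2\nu(0)$. So the preimage of $L_w$ splits, and gives two more smooth rational curves $\Sigma^+$ and $\Sigma^-$ on $\XCt$. Theorem~B is contained in the next result.

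\begin{theo}\label{theo:elliptic}
With this notation:
\begin{itemize}
\itemth{a} Up to reversing the chains $(\Gamma_i)$ and $(\Theta_i)$, these $22$ curves have the intersection graph below, in which each edge stands for intersection number $1$.
\begin{center}
\begin{tikzpicture}[x=1.05cm,y=0.85cm,every node/.style={inner sep=2pt}]
\foreach \k in {1,...,7} \node (G\k) at (\k,4) {$\Gamma_{\k}$};
\foreach \k in {1,...,5} \node (T\k) at (\k+1,0) {$\Theta_{\k}$};
\node (P) at (1,2) {$\Sigma^+$}; \node (M) at (7,2) {$\Sigma^-$};
\node (Ru) at (4,3) {$R_u$}; \node (D) at (4,2) {$D$};
\node (Rv) at (4,1) {$R_v$}; \node (N) at (5,1) {$N$};
\node (A) at (8.8,3) {$\Delta_2$}; \node (B) at (10,3) {$\Delta_2'$};
\node at (9.4,2) {$\Delta_1$}; \node at (9.4,1) {$\Delta_1'$};
\draw (P)--(G1)--(G2)--(G3)--(G4)--(G5)--(G6)--(G7)--(M);
\draw (P)--(T1)--(T2)--(T3)--(T4)--(T5)--(M);
\draw (G4)--(Ru)--(D)--(Rv)--(T3);
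\draw (Rv)--(N); \draw (A)--(B);
\draw[rounded corners] (P)--(0.2,2)--(0.2,-0.7)--(7.8,-0.7)--(7.8,2)--(M);
\end{tikzpicture}
\end{center}

\itemth{b} The function $u/v$ defines an elliptic fibration $\varphi:\XCt\to\PM^1$, with sections $\Sigma^\pm$ and double section $D$.

\itemth{c} The $22$ curves generate $\Pic(\XCt)$, which has rank $20$ and discriminant $-228$.

\itemth{d} The singular fibers of $\varphi$ are of type $E_7+E_6+A_2+2\,A_1$. Their Kodaira types are $\mathrm{III}^*$, $\mathrm{IV}^*$, $\mathrm{I}_3$, $\mathrm{I}_2$, $\mathrm{I}_2$.

\itemth{e} The transcendental lattice $T$ of $\XCt$ has Gram matrix $\mathrm{diag}(2,114)$.
\end{itemize}
\end{theo}

\begin{proof}
(a) Apply Lemma~\ref{lem:local} at $\nu(\frac23)$, $\nu(\frac32)$, $\nu(\infty)$ and $o$, with $k=4$, $3$, $1$ and $1$. At the first two points, take $L=L_w$, which is transverse to both branches by~\eqref{eq:div}. The only other intersection lies above $\nu(0)$. There, $L_w$ is simply tangent to the branch curve at a smooth point, so its preimage is locally $\xi^2=x^2$, and $\Sigma^+\cdot\Sigma^-=1$.

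\medskip

(b) Blow up $o$. In the chart $w=1$, $u=tv$, the normalized double cover is
$$(\xi/v)^2=t\,G(tv,v,1),$$
and the other chart is similar. Since $G(o)\neq0$, this is the minimal resolution of the singular point above $o$. So $\varphi$ is a morphism, and $D=\{v=0\}$ is a double section. The curves $\Sigma^\pm$ are sections because $o\notin L_w$.

For $t\in\CM^\times$, let $\ell_t$ be the line $u=tv$. The fiber $\varphi^{-1}(t)$ consists of the strict transform of the double cover of $\ell_t$ branched along $\CC\cap\ell_t$, and of the exceptional curves above the singular points of $\CC$ lying on $\ell_t$. Now $\nu^*\ell_t=\psi^*[t]$, so~\eqref{eq:psi} shows that
\begin{equation}\label{eq:simple}
\text{all points of $\nu^*\ell_t$ are simple, except $s=4$, which is double if it occurs.}
\end{equation}
Hence, if $\ell_t$ avoids the three singular points of $\CC$, it meets $\CC$ in four distinct points, and $\varphi^{-1}(t)$ is a smooth curve of genus $1$.

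\medskip

(c) Let $F$ be the class of a fiber. All the curves of the graph, except $D$ and $\Sigma^\pm$, lie in fibers. So we have mutually orthogonal sublattices
\begin{gather*}
U=\langle F,\Sigma^+\rangle,\qquad E_7=\langle\Gamma_2,\dots,\Gamma_7,R_u\rangle,\qquad E_6=\langle\Theta_2,\dots,\Theta_5,R_v,N\rangle,\\
A_2=\langle\Delta_2,\Delta_2'\rangle,\qquad\ZM\Delta_1,\qquad\ZM\Delta_1',
\end{gather*}
where $\det U=-1$. The class $\theta=\Sigma^--\Sigma^+-3F$ satisfies $\theta^2=-6$ and $\theta\cdot\Gamma_7=\theta\cdot\Theta_5=1$, and is orthogonal to all the other generators just listed. Up to sign, its projections to $E_7\otimes\QM$ and $E_6\otimes\QM$ are thus minuscule fundamental weights, of squares $-3/2$ and $-4/3$. So $K=E_7+E_6+\ZM\theta$ has rank $14$, and
$$\det K=(-2)\cdot3\cdot\Bigl(-6+\frac32+\frac43\Bigr)=19.$$
Consequently, the orthogonal sum
\begin{equation}\label{eq:pic}
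\Lambda=U\oplus K\oplus A_2\oplus\ZM\Delta_1\oplus\ZM\Delta_1'
\end{equation}
has rank $20$ and discriminant $-19\cdot3\cdot4=-228$. The $2$-torsion and the $3$-torsion of $\Lambda^*/\Lambda$ come from the last three summands, so
\begin{equation}\label{eq:q}
-q_\Lambda(x)\in\{\tfrac12,1\}\ \text{ if $x$ has order $2$},\qquad -q_\Lambda(x)=\tfrac23\ \text{ if $x$ has order $3$}.
\end{equation}
The Picard number of a complex K3 surface is at most $20$, so $\Lambda$ has finite index in $\Pic(\XCt)$. The square of this index divides $228$, so the index is $1$ or $2$. As $\Pic(\XCt)$ is even, index $2$ would give an element $x$ of order $2$ with $q_\Lambda(x)=0$, contrary to~\eqref{eq:q}. Hence $\Pic(\XCt)=\Lambda$. The $22$ curves generate it, because $F$ is a combination of $R_u$ and the $\Gamma_i$.

\medskip

(d) The components of $\varphi^{-1}(0)$ are $R_u$ and the $\Gamma_i$. Those of $\varphi^{-1}(\infty)$ are $R_v$, $N$ and the $\Theta_i$. By~(a), these fibers are of types $\mathrm{III}^*$ and $\mathrm{IV}^*$. By the proof of~(b), any other singular fiber comes from a line $\ell_t$ through a singular point of $\CC$.

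Suppose that $\ell_t$ contains two singular points. Then $G|_{\ell_t}$ is a square, so the double cover of $\ell_t$ has two components. One of the two points is a node, with exceptional curve $\Delta_1$, say. By~\eqref{eq:simple} and Lemma~\ref{lem:local}, the strict transform of each component has intersection number $1$ with $\Delta_1$. But~\eqref{eq:pic} shows that every class in $\Pic(\XCt)$ has even intersection number with $\Delta_1$, a contradiction.

So the three singular points lie on three different lines $\ell_t$. By~\eqref{eq:simple}, each of these lines meets $\CC$ transversely in two further points, so its double cover is irreducible. The corresponding fibers therefore have $3$, $2$ and $2$ components, and are of types $A_2$, $A_1$ and $A_1$. The Euler characteristics of the singular fibers add up to $24=9+8+3+2+2$, which leaves only the Kodaira types $\mathrm{I}_3$, $\mathrm{I}_2$, $\mathrm{I}_2$.

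\medskip

(e) The lattice $T$ is even and positive definite of rank $2$. Since $H^2(\XCt,\ZM)$ is unimodular, $\det T=228$ and $q_T\simeq-q_\Lambda$~\cite[Prop.~1.6.1]{Nik}. In a reduced basis $(e_1,e_2)$, its Gram matrix is $\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$, with $0\leq b\leq a\leq c$ and $4ac-b^2=228$. Then $b$ is even and $3b^2\leq228$. For $b=0,2,4,6,8$, we get $ac=57,58,61,66,73$, so $(a,b,c)$ is one of
$$(1,0,57),\qquad(3,0,19),\qquad(2,2,29),\qquad(6,6,11).$$
In the second and fourth cases, $e_2/2$ has order $2$ in $T^*/T$, and its square is $c/2\equiv3/2\pmod 2$. In the third case, $(e_1+e_2)/3$ has order $3$ in $T^*/T$, and its square is $66/9\equiv4/3\pmod2$. These values are ruled out by~\eqref{eq:q}, so $(a,b,c)=(1,0,57)$.
\end{proof}

\begin{rema}
Since $u/v=y_3^4/y_4^3$, our fibration is the one of~\cite[Theo.~5.1]{Bon}. Its Mordell--Weil group is the quotient of $\Pic(\XCt)$ by the zero section $\Sigma^+$ and the components of the fibers~\cite[Theo.~1.3]{Shi}. By~\eqref{eq:pic}, it is infinite cyclic, generated by $\Sigma^-$, of height $19/6$. So the group $\ZM^2$ printed in~\cite[Theo.~5.1(d)]{Bon} should read $\ZM$. This has no bearing on Theorems~A and~B.
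\end{rema}

\section{Complement: singularities of $\YC_{\lambda,\mu}$}\label{sec:complement}

A footnote to~\cite[Theo.~A]{Bon} leaves open whether the hypothesis of Theorem~A(b) can fail. It can.

\begin{prop}
For some $(\lambda,\mu)$, the surface $\YC_{\lambda,\mu}$ has a singular point which is not of type ADE.
\end{prop}

\begin{proof}
Let $e=(1,0,\dots,0)\in V$. A reflection sends $e$ to $-e$, so $f_5(e)=0$. Also $f_2(e)\neq0$, since $g_2(e)=12$. We may therefore choose $\lambda$ and $\mu$ so that $[e]\in\YC_{\lambda,\mu}$. The symmetric group $\mathfrak{S}_6\subset W$ fixes $e$ and acts irreducibly on the tangent space of $\PM(V)$ at $[e]$, which is isomorphic to $H$. The tangent space of $\YC_{\lambda,\mu}$ at $[e]$ is a non-zero subrepresentation, so it has dimension $5$. An ADE singularity has embedding dimension $3$.
\end{proof}

\end{document}
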